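\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def \R {{\mathbb R}}
\def \al {\alpha}
\def \ve {\varepsilon}
\def \vt {\vartheta}
\newcommand{\sphere}{\mathbb{S}^{d-1}}
\newcommand{\Wloc}{\mathcal{W}_{loc}^S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mtheorem}{Main Theorem}

\title[Minimal collision arcs and the stable manifold]{Minimal collision arcs and the stable manifold:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider anisotropic potentials which are homogeneous of degree $-\al$, $\al\in(0,2)$, up to lower order terms. Barutello, Canneori and Terracini identified the local stable manifold of a non-degenerate, globally minimal central configuration with the set of initial data of length-minimizing collision arcs. We give a short self-contained proof, valid in every dimension and at every energy. The Lagrange--Jacobi identity expresses the radial kinetic energy as an average of the potential over the remaining part of the arc. This traps every collision arc, minimal or not, which starts close to the central configuration. Convergence and uniqueness then follow from the convexity of the Jacobi length in logarithmic polar coordinates. An example shows that the graph property of the stable manifold, which is built into the original statement, needs some control on the second derivatives of the perturbation.
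\end{abstract}

\maketitle

\section{Introduction and main result}

Motions which end in a collision, or escape parabolically, can be described either as orbits on a stable manifold, after McGehee's change of variables \cite{McG,Dev}, or as minimizers of a variational problem \cite{MaVe,BTV}. Barutello, Canneori and Terracini \cite{BCT} showed that the two descriptions of collisions agree near a minimal central configuration, and used this in \cite{BCT2} to construct symbolic dynamics for the anisotropic $N$-centre problem. The purpose of this paper is to prove their theorem by elementary means.

Let $d\geq2$ and $h\in\R$. We study the solutions in $\R^d\setminus\{0\}$ of
\begin{equation}\label{eq:newton}
\ddot x=\nabla V(x),\qquad \tfrac12|\dot x|^2-V(x)=h,
\end{equation}
under the hypotheses of \cite{BCT}. Thus $U\in\mathcal C^2(\sphere)$ and $s^*\in\sphere$ satisfy, for some $\delta,\mu>0$,
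\begin{equation}\label{hyp:s}
\tag{$s^*0$}
\begin{cases}
U_{min}:=\min U=U(s^*)>0;\\
U(s)-U(s^*)\geq\mu|s-s^*|^2\quad\text{if }|s-s^*|<\delta,
\end{cases}
\end{equation}
and $V\in\mathcal C^1(\R^d\setminus\{0\})$ satisfies, for some $\al\in(0,2)$ and $\al'<\al$,
\begin{equation}\label{hyp:V}
\tag{$V0$}
\begin{cases}
V(x)=|x|^{-\al}U(x/|x|)+W(x);\\
|x|^{\al'}\big(|W(x)|+|x|\,|\nabla W(x)|\big)\to0\quad\text{as }x\to0.
\end{cases}
\end{equation}
(The absolute value on $W$ is left implicit in \cite{BCT}.) We fix a small radius $R>0$, subject only to \eqref{eq:R} below. A \emph{collision arc} is a solution $x\colon[0,T)\to B_R\setminus\{0\}$ of \eqref{eq:newton}, with $T\leq+\infty$, such that $x(t)\to0$ as $t\to T$.

On the incoming half $\langle q,p\rangle<0$ of the energy shell, the McGehee coordinates $\phi(q,p)=(r,s,u)$ and the McGehee time $\tau$ are given by
\[
r=|q|,\qquad s=q/r,\qquad u=r^{\al/2}\big(p-\langle p,s\rangle s\big),\qquad dt=r^{1+\al/2}d\tau .
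\]
The map $\phi$ is one-to-one, since the energy determines the radial velocity. The flow extends to $r=0$, where $(0,s^*,0)$ is an equilibrium. We fix any $\ve>0$ and consider the neighbourhood $\mathcal N=\{r<R,\ |s-s^*|<\ve,\ |u|<\ve\}$ of this point.

On the variational side, we have the Jacobi length and the class of collision paths
\begin{gather*}
\mathcal L_h(\omega)=\int_0^1|\dot\omega|\sqrt{h+V(\omega)},\\
H^q_{coll}=\big\{\omega\in H^1([0,1];\R^d):\ \omega(0)=q,\ \omega(1)=0,\ 0<|\omega|<|q|\text{ on }(0,1)\big\}.
\end{gather*}
Paths are stopped when they first reach the origin, since going further only adds length. We denote by $\mathcal F_h(q)$ the set of initial velocities of the minimizers of $\mathcal L_h$ in $H^q_{coll}$, parameterized so as to have energy $h$.

Over the truncated cone
\[
K=K(\bar r,\bar\delta)=\{rs:\ 0<r<\bar r,\ s\in\sphere,\ |s-s^*|<\bar\delta\}
\]
we compare three sets of points $\phi(q,p)$ with $q\in K$:
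\begin{itemize}
\item the local stable manifold $\Wloc(\bar r,\bar\delta)$, consisting of the points from which an orbit stays in $\mathcal N$ and tends to $(0,s^*,0)$ as $\tau\to+\infty$;
\item the set $\mathfrak M_h(\bar r,\bar\delta)$ of the points with $p\in\mathcal F_h(q)$;
\item the set $\mathfrak C_h(\bar r,\bar\delta)$ of the initial data of all collision arcs.
\end{itemize}
In \cite{BCT} the local stable manifold enters the statement as a graph $u=\Psi(r,s)$. To prove this property, rather than assume it, we shall use the condition
\begin{equation}\label{hyp:V2}
\tag{$V2$}
\text{the functions }s\mapsto r^\al W(rs)\text{ tend to $0$ in }\mathcal C^2(\sphere)\text{ as }r\to0 .
\end{equation}

\begin{mtheorem}
Let $d\geq2$ and $h\in\R$, and assume \eqref{hyp:s} and \eqref{hyp:V}. For every $\bar\delta>0$ below a threshold independent of $h$ and $W$, and then for every sufficiently small $\bar r>0$, the following hold.
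\begin{itemize}
\item[$(i)$] $\mathcal F_h(q)\neq\emptyset$ for every $q\in K$, and
\[
\mathfrak M_h(\bar r,\bar\delta)\subseteq\mathfrak C_h(\bar r,\bar\delta)=\Wloc(\bar r,\bar\delta).
\]
The orbit of a collision arc starting in $K$ never leaves $\Wloc(\bar r,\bar\delta)$.
\item[$(ii)$] If $\Wloc(\bar r,\bar\delta)$ is a graph over $(r,s)$, then each $\mathcal F_h(q)$, $q\in K$, is a singleton and
\[
\Wloc(\bar r,\bar\delta)=\mathfrak M_h(\bar r,\bar\delta).
\]
\item[$(iii)$] If \eqref{hyp:V2} holds, exactly one collision arc starts from each $q\in K$, and it is the unique minimizer of $\mathcal L_h$ in $H^q_{coll}$, up to parameterization. In particular $\Wloc(\bar r,\bar\delta)$ is a graph and the three sets coincide.
\end{itemize}
\end{mtheorem}

\begin{remark}
Part $(ii)$ is the Main Theorem of \cite{BCT}, where $\Wloc$ is by definition the graph provided by \cite[Lemma 1.1]{BCT}. That lemma asserts that the McGehee vector field is $\mathcal C^2$ up to $r=0$. Already $\mathcal C^1$ regularity implies \eqref{hyp:V2}, so in that situation part $(iii)$ also supplies the graph property. Under \eqref{hyp:V} alone, both the graph property and the equality can fail, so the hypothesis in $(ii)$ cannot be dropped. These two facts are proved in \S\ref{sec:general}. We neither use nor prove any smoothness of $\Psi$.
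\end{remark}

The proof in \cite{BCT} is written for $d=2$, $W\equiv0$, $h<0$, with indications for the general case. It combines the Stable Manifold Theorem, Lipschitz estimates for the minimal value, a compactness lemma for minimizers with varying energy and endpoint, two rescaling arguments by contradiction, and the asymptotics of orbits on the collision manifold. None of these is needed here. We do keep one idea from that proof: Sundman's monotonicity \cite{Sund,BFT}, together with the global minimality of $s^*$, prevents an orbit from leaving $s^*$. In \cite{BCT} this is applied to a limit orbit, whereas we apply it quantitatively to the arc itself. As a result, minimality of the arc plays no role in the estimates, and minimizers serve only to produce one collision arc from each point.

The closest related results concern parabolic motions of the $N$-body problem. Moeckel, Montgomery and S\'anchez Morgado \cite{MMS} link stable manifolds to minimizers through Lagrangian graphs and weak KAM theory. Yang and Zhang \cite{YZ} prove uniqueness in a cone by means of a strong stable manifold, and confine minimizing rays by an action comparison. Their differential inequality for the radial velocity is a counterpart at infinity of \eqref{eq:average} below. The convexity argument of \S\ref{sec:stable} and the direct method of \S\ref{sec:min} are standard tools; see \cite{BK} for the latter in singular Jacobi metrics.

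The paper is arranged as follows. In \S\ref{sec:LJ} we trap collision arcs near $s^*$, and in \S\ref{sec:stable} we prove their convergence and uniqueness. Minimizers are constructed in \S\ref{sec:min}, and the Main Theorem is deduced in \S\ref{sec:main}. Finally, \S\ref{sec:general} discusses the assumptions on $W$.

\section{The Lagrange--Jacobi identity along collision arcs}\label{sec:LJ}

Put $\beta=1-\al/2\in(0,1)$, $\gamma=\min\{\al,\al-\al'\}>0$ and $U_{max}=\max U$. For $x=rs$ define
\[
P(r,s)=r^\al\big(h+V(x)\big),\qquad Q(r,s)=\frac{r^\al}{2\beta}\Big(2\big(h+V(x)\big)+\langle\nabla V(x),x\rangle\Big).
\]
By \eqref{hyp:V} and Euler's identity for homogeneous functions, for $0<r\leq1$ we have
\begin{equation}\label{eq:PQ}
P=U+O(r^\gamma),\qquad \nabla_sP=\nabla U+O(r^\gamma),\qquad Q=U+O(r^\gamma).
\end{equation}
The radius $R$ is any number in $(0,1]$ such that
\begin{equation}\label{eq:R}
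\tfrac12U_{min}\leq P,\,Q\leq2U_{max}\qquad\text{for }0<r\leq R .
\end{equation}
Throughout, the positive constants $c,C,\kappa$ depend only on $U$, $s^*$ and $\al$, while those implicit in $O(\cdot)$ may also depend on $h$, $W$ and $\al'$. No constant depends on the arc.

\begin{lemma}\label{lem:average}
Along a collision arc, $T<+\infty$ and $\dot r<0$. Take $\sigma=-\log r\in[\sigma_0,+\infty)$ as the parameter, denote $d/d\sigma$ by a prime, and set $A=\frac12r^\al\dot r^2$. Then
\begin{gather}
\tfrac12|u|^2=A|s'|^2=P-A,\label{eq:energy}\\
A'=2\beta(A-Q),\qquad A(\sigma)=2\beta\int_0^\infty e^{-2\beta\xi}\,Q(\sigma+\xi)\,d\xi,\label{eq:average}
\end{gather}
where $P$ and $Q$ are evaluated along the arc.
\end{lemma}

\begin{proof}
By \eqref{eq:newton} we have the Lagrange--Jacobi identity
\[
\frac{d}{dt}(r\dot r)=|\dot x|^2+\langle\nabla V(x),x\rangle=2\beta r^{-\al}Q\geq\beta R^{-\al}U_{min}.
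\]
Moreover $(r\dot r)^2\leq r^2|\dot x|^2=2r^{2\beta}P\to0$ as $t\to T$. So $r\dot r$ increases to $0$ at a rate bounded from below, whence $T<+\infty$ and $\dot r<0$.

Since $d\sigma/dt=-\dot r/r$, we have $u=r^{1+\al/2}\dot s=\sqrt{2A}\,s'$, and \eqref{eq:energy} is the energy relation. As $\frac12(r\dot r)^2=e^{-2\beta\sigma}A$, the Lagrange--Jacobi identity becomes
\[
\big(e^{-2\beta\sigma}A\big)'=-2\beta e^{-2\beta\sigma}Q .
\]
This is the first formula in \eqref{eq:average}. The second follows by integrating over $[\sigma,+\infty)$.
\end{proof}

By \eqref{eq:R}, \eqref{eq:energy} and \eqref{eq:average},
\begin{equation}\label{eq:bounds}
\tfrac12U_{min}\leq A\leq2U_{max},\qquad |s'|\leq C|u|,\qquad |s'|\leq C.
\end{equation}
In particular, since $d\sigma/d\tau=\sqrt{2A}$, the limits $\sigma\to+\infty$ and $\tau\to+\infty$ are equivalent.

The next lemma is the heart of the proof. Up to small errors, $A$ starts below $U(s(\sigma_0))$, cannot increase, and is an average of the future values of $U$. If $U(s(\sigma_0))$ is nearly minimal, all these values must be nearly minimal too.

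\begin{lemma}\label{lem:trap}
Let $x$ be a collision arc with $x(0)=r_0s_0$, and let $f=U(s)-U_{min}\geq0$. Then, along the whole arc,
\begin{equation}\label{eq:trap}
f^2\leq Cf(\sigma_0)+O(r_0^\gamma),\qquad |u|^2\leq2f+O(r^\gamma).
\end{equation}
Consequently, for every $\eta\in(0,\delta)$ there exist $\delta_\eta>0$, independent of $h$ and $W$, and $r_\eta>0$ such that, if $x(0)\in K(r_\eta,\delta_\eta)$, then $|s-s^*|$, $|s'|$ and $|u|$ remain smaller than $\eta$.
\end{lemma}

\begin{proof}
Since $A\leq P$, we have $A'\leq2\beta(P-Q)=O(e^{-\gamma\sigma})$. Hence
\begin{equation}\label{eq:upper}
A(\sigma)\leq A(\sigma_0)+O(r_0^\gamma)\leq U_{min}+f(\sigma_0)+O(r_0^\gamma).
\end{equation}
On the other hand, \eqref{eq:PQ} and \eqref{eq:average} give
\begin{equation}\label{eq:lower}
A(\sigma)=U_{min}+2\beta\int_0^\infty e^{-2\beta\xi}f(\sigma+\xi)\,d\xi+O(r^\gamma).
\end{equation}
The functions $f$ and $|f'|$ are bounded by $C$, thanks to \eqref{eq:bounds}. Integrating the derivative of $e^{-2\beta\xi}f(\sigma+\xi)^2$, and then comparing \eqref{eq:upper} with \eqref{eq:lower}, we find
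\[
f(\sigma)^2=\int_0^\infty e^{-2\beta\xi}\big[2f(\beta f-f')\big](\sigma+\xi)\,d\xi
\leq C\int_0^\infty e^{-2\beta\xi}f(\sigma+\xi)\,d\xi\leq Cf(\sigma_0)+O(r_0^\gamma).
\]
Also, \eqref{eq:lower} gives $A\geq U_{min}-O(r^\gamma)$, so that $|u|^2=2(P-A)\leq2f+O(r^\gamma)$. This proves \eqref{eq:trap}.

By \eqref{eq:trap} and \eqref{eq:bounds}, choosing first $\delta_\eta<\eta$ and then $r_\eta$ small, we obtain $|u|<\eta$, $|s'|<\eta$ and $f<\mu\eta^2$ along the arc. The last inequality and \eqref{hyp:s} prevent the continuous function $|s-s^*|$ from reaching the value $\eta$.
\end{proof}

\section{The stable manifold}\label{sec:stable}

After a rotation, $s^*=(0,\dots,0,1)$. Near $s^*$ we write $s=s(y)=(y,\sqrt{1-|y|^2})$ with $y\in\R^{d-1}$. For $z=(y,w)\in\R^{d-1}\times\R^{d-1}$ with $|y|<1$, set
\[
N(z)=\Big(1+|w|^2+\frac{\langle y,w\rangle^2}{1-|y|^2}\Big)^{1/2},\qquad
L(\sigma,z)=\sqrt{P(e^{-\sigma},s(y))}\,N(z),\qquad L_\infty(z)=\sqrt{U(s(y))}\,N(z).
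\]
Since $N(y,y')^2=1+|s'|^2$, the Jacobi length of the curve $e^{-\sigma}s(y(\sigma))$ is $\int e^{-\beta\sigma}L(\sigma,y,y')\,d\sigma$. By the Maupertuis--Jacobi principle \cite{Arn}, a solution of \eqref{eq:newton} in $\{h+V>0\}$ is stationary for the Jacobi length, in any regular parameterization. Therefore, along a collision arc contained in this chart, $z=(y,y')$ satisfies
\begin{equation}\label{eq:EL}
\big(e^{-\beta\sigma}\zeta\big)'=e^{-\beta\sigma}\nabla_yL(\sigma,z),\qquad\text{where }\zeta=\nabla_wL(\sigma,z).
\end{equation}

The function $L_\infty$ is of class $\mathcal C^2$ and
\[
L_\infty(z)=\sqrt{U_{min}}\Big(1+\frac12|w|^2+\frac{\langle Hy,y\rangle}{4U_{min}}\Big)+o(|z|^2),
\]
where $H$, the Hessian of $U(s(y))$ at $y=0$, is positive definite by \eqref{hyp:s}. Hence $\nabla L_\infty(0)=0$, and there exist $c>0$ and $\rho\in(0,\frac12)$, depending only on $U$ and $s^*$, such that
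\begin{equation}\label{eq:convex}
D^2L_\infty\geq2c\,\mathrm{Id}\qquad\text{on the ball }Z=\{|z|\leq\rho\}.
\end{equation}
From now on we fix $\eta<\min\{\delta,\ve,\rho/2\}$ and take $\bar\delta\leq\delta_\eta$, $\bar r\leq r_\eta$. By Lemma \ref{lem:trap}, every collision arc starting in $K=K(\bar r,\bar\delta)$ has its orbit in $\mathcal N$. It also satisfies $z(\sigma)\in Z$ for all $\sigma\geq\sigma_0$, because $|y|\leq|s-s^*|$ and $|y'|\leq|s'|$. In particular $z$ and $\zeta$ are bounded.

\begin{proposition}\label{prop:conv}
If $\bar r$ is small enough, every collision arc starting in $K$ stays in $K$ and satisfies $(r,s,u)\to(0,s^*,0)$.
\end{proposition}

\begin{proof}
By \eqref{eq:PQ}, $\nabla_zL=\nabla L_\infty+O(r^\gamma)$ on $Z$. So \eqref{eq:EL} and \eqref{eq:convex} give
\[
\big(e^{-\beta\sigma}\langle y,\zeta\rangle\big)'=e^{-\beta\sigma}\langle z,\nabla_zL(\sigma,z)\rangle\geq e^{-\beta\sigma}\big(2c|z|^2-O(r^\gamma)\big).
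\]
Now $2|z|^2\geq\beta|y|^2-2\langle y,y'\rangle$, that is, $2e^{-\beta\sigma}|z|^2\geq-(e^{-\beta\sigma}|y|^2)'$. Integrating over $[\sigma,+\infty)$ we obtain
\[
\langle y,\zeta\rangle\leq-c|y|^2+O(r^\gamma).
\]
Direct computation gives $\langle y,\zeta\rangle=\frac{\sqrt P}{N(1-|y|^2)}\langle y,y'\rangle$, and the factor in front lies between two positive constants. Thus, for some $\kappa>0$,
\begin{equation}\label{eq:decay}
\big(|y|^2\big)'\leq-\kappa|y|^2+O(e^{-\gamma\sigma}).
\end{equation}
By Gronwall's inequality $y\to0$. Hence $s\to s^*$, and $u\to0$ by the second estimate in \eqref{eq:trap}.

Finally, $|s-s^*|$ is a strictly increasing function of $|y|$. If $\bar r$ is small with respect to $\bar\delta$, the right-hand side of \eqref{eq:decay} is negative whenever $|s-s^*|=\bar\delta$ and $r<\bar r$. Since $r$ decreases, the arc cannot reach the lateral boundary of $K$.
\end{proof}

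\begin{proposition}\label{prop:unique}
If \eqref{hyp:V2} holds and $\bar r$ is small enough, at most one collision arc starts from each point of $K$.
\end{proposition}

\begin{proof}
By \eqref{hyp:V2}, $L(\sigma,\cdot)\to L_\infty$ in $\mathcal C^2(Z)$ as $\sigma\to+\infty$. So, for $\bar r$ small, $D_z^2L\geq c\,\mathrm{Id}$ on the convex set $Z$ whenever $e^{-\sigma}<\bar r$. Given two collision arcs from the same point of $K$, put $g=e^{-\beta\sigma}\langle y_1-y_2,\zeta_1-\zeta_2\rangle$. By \eqref{eq:EL},
\[
g'=e^{-\beta\sigma}\big\langle z_1-z_2,\nabla_zL(\sigma,z_1)-\nabla_zL(\sigma,z_2)\big\rangle\geq ce^{-\beta\sigma}|z_1-z_2|^2 .
\]
Since $g(\sigma_0)=0=g(+\infty)$, we get $z_1\equiv z_2$. The two arcs trace the same curve, and the energy determines its parameterization by $t$.
\end{proof}

\section{Collision arcs as minimizers}\label{sec:min}

It remains to produce a minimal collision arc from each point. We minimize in a larger class than $H^q_{coll}$, so that the constraint $|\omega|<|q|$ does not interfere.

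\begin{lemma}\label{lem:min}
If $|q|>0$ is small enough, $\mathcal L_h$ attains its minimum in $H^q_{coll}$, and every minimizer is a reparameterized collision arc.
\end{lemma}

\begin{proof}
Let $n=\sqrt{2(h+V)}$, so that $\sqrt2\,\mathcal L_h(\omega)=\int n(\omega)|\dot\omega|$. By \eqref{eq:R}, there is $n_0>0$ such that $n_0\leq n(x)\leq C|x|^{-\al/2}$ on $\overline B_R\setminus\{0\}$. Let $\Gamma^q\supseteq H^q_{coll}$ be the class of $H^1$ paths in $\overline B_R$ going from $q$ to $0$, stopped at their first zero. The straight segment has $\sqrt2\,\mathcal L_h\leq C|q|^\beta$, while a path in $\Gamma^q$ which touches $\partial B_R$ has $\sqrt2\,\mathcal L_h\geq n_0R$. We take $|q|<R$ so small that $C|q|^\beta<n_0R$.

Parameterize a minimizing sequence $(\omega_k)\subset\Gamma^q$ on $[0,1]$ with constant speeds $\ell_k$. These are bounded, because $n\geq n_0$. Along a subsequence, $\ell_k\to\ell$ and $\omega_k\to\omega$ uniformly, with $|\dot\omega|\leq\ell$. If $t_0$ is the first zero of $\omega$, Fatou's lemma gives
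\[
\int_0^{t_0}n(\omega)|\dot\omega|\leq\ell\int_0^{t_0}n(\omega)\leq\liminf_{k\to\infty}\,\ell_k\int_0^1n(\omega_k).
\]
So the minimum in $\Gamma^q$ is attained.

Let $\omega$ be any minimizer in $\Gamma^q$, parameterized by Euclidean arc length $a$. It does not touch $\partial B_R$, so it is stationary under variations supported away from its endpoints:
\[
\frac{d}{da}\Big(n(\omega)\frac{d\omega}{da}\Big)=\nabla n(\omega).
\]
This holds weakly, and hence classically because $n\in\mathcal C^1$. In the time $dt=da/n$ the curve satisfies $|\dot x|=n$ and $\ddot x=n\nabla n=\nabla V$, so it is a collision arc. By Lemma \ref{lem:average} its radius is strictly decreasing, and its constant speed parameterization belongs to $H^q_{coll}$. Therefore the minima in $H^q_{coll}$ and $\Gamma^q$ are equal. Every minimizer in the first class is then a minimizer in the second, and so a reparameterized collision arc.
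\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Take $\bar\delta\leq\delta_\eta$ as in \S\ref{sec:stable}. Then take $\bar r\leq r_\eta$ so small that Proposition \ref{prop:conv} and Lemma \ref{lem:min} apply in $K$, and also Proposition \ref{prop:unique} if \eqref{hyp:V2} holds.

$(i)$ Lemma \ref{lem:min} shows that $\mathcal F_h(q)\neq\emptyset$ and $\mathfrak M_h\subseteq\mathfrak C_h$. The orbit of a collision arc starting in $K$ stays in $\mathcal N$ by Lemma \ref{lem:trap}. By Proposition \ref{prop:conv} it stays over $K$ and tends to $(0,s^*,0)$. Thus the whole orbit lies in $\Wloc$, and $\mathfrak C_h\subseteq\Wloc$. Conversely, an orbit in $\mathcal N$ with $r>0$ which tends to $(0,s^*,0)$ is a collision arc by definition.

$(ii)$ Over each $q\in K$ the set $\mathfrak M_h$ has at least one point, while the set $\Wloc\supseteq\mathfrak M_h$ has at most one. So they coincide.

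$(iii)$ From each $q\in K$ there is at most one collision arc, by Proposition \ref{prop:unique}. By Lemma \ref{lem:min}, a minimizer exists and every minimizer is such an arc. The conclusion follows from $(i)$. \qed

\section{The assumptions on the perturbation}\label{sec:general}

This section is not needed for the proof. Condition \eqref{hyp:V2} holds if $W\equiv0$. More generally, given \eqref{hyp:V}, it holds if $W\in\mathcal C^2(\R^d\setminus\{0\})$ and $|x|^{\al+2}|D^2W(x)|\to0$ as $x\to0$.

It also holds whenever the McGehee vector field is $\mathcal C^1$ up to $r=0$. Indeed, the equation for $u$ is
\[
\frac{du}{d\tau}=\beta\sqrt{2P-|u|^2}\;u-|u|^2s+\nabla_sP(r,s).
\]
Setting $u=0$, such regularity forces $\nabla_sP(r,\cdot)\to\nabla U$ in $\mathcal C^1(\sphere)$, which together with \eqref{eq:PQ} is \eqref{hyp:V2}. On the other hand, \eqref{hyp:V} alone is not enough, even for potentials which are smooth away from the origin.

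\begin{proposition}
Let $d=2$, $h=0$, $\al\in(0,2)$, and in polar coordinates $(r,\vt)$ let
\[
U=2-\cos\vt,\qquad W=r^{3-\al}\cos\big(r^{-2}\sin\vt\big),\qquad s^*=(1,0).
\]
Then \eqref{hyp:s} and \eqref{hyp:V} hold. However, for all small $\bar r,\bar\delta>0$, the set $\Wloc(\bar r,\bar\delta)$ is not a graph and differs from $\mathfrak M_0(\bar r,\bar\delta)$.
\end{proposition}

\begin{proof}
We have $U-1=\frac12|s-s^*|^2$ and $|W|+r|\nabla W|=O(r^{1-\al})$, so the hypotheses hold with any $\al'\in(\al-1,\al)$. Since $V$ is even in $\vt$, the ray $\vt=0$ carries a collision arc. Hence $(r_0,s^*,0)\in\Wloc$ for all small $r_0$.

On this ray $P=1+e^{-3\sigma}$ and $\partial^2_\vt P=1-e^\sigma$. Fix a nonzero $\chi\in\mathcal C_c^\infty(0,1)$ and let $\chi_k=\chi(\cdot-k)$. The second variation of $\int e^{-\beta\sigma}\sqrt P\sqrt{1+\vt'^2}\,d\sigma$ at $\vt\equiv0$ in the direction $\chi_k$ is
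\[
\int\frac{e^{-\beta\sigma}}{2\sqrt P}\Big(2P\,\chi_k'^2+(1-e^\sigma)\chi_k^2\Big)\,d\sigma,
\]
which is negative for large $k$. So the radial arc from $q=r_0s^*$ is not a minimizer in $H^q_{coll}$. As $V$ is smooth, no other solution has the same initial data, and thus $(r_0,s^*,0)\notin\mathfrak M_0$. By part $(i)$ of the Main Theorem, a minimizer from $q$ provides a second point of $\Wloc$ over $q$.
\end{proof}

\end{document}
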